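\documentclass{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\QZ}{\mathbb{Q}/\mathbb{Z}}
\newcommand{\gm}{\mathbb{G}_m}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\Gsc}{G^{\mathrm{sc}}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Res}{R}
\DeclareMathOperator{\SL}{SL}
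\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\inv}{inv}

\begin{document}
\title{\textbf{The defect of weak approximation for linear groups\\ over $p$-adic function fields}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the defect of weak approximation for connected linear groups over $p$-adic function fields without any quasi-splitness assumption, provided that $p$ is odd and prime to the order of the centre of the simply connected cover and that there is no trialitarian factor. The defect is dual to a Tate--Shafarevich group of a complex built from the fundamental group and the Tits class. We also show that over every $p$-adic function field there is a semisimple group for which unramified cohomology in degree $3$ does not account for the failure of weak approximation.
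\end{abstract}

\section*{Introduction}

Over a number field, weak approximation for a connected linear group is governed by two theorems of Sansuc \cite{San81}. The defect is dual to a Tate--Shafarevich group which depends only on the fundamental group, and the Brauer--Manin obstruction accounts for all of it.

Now let $K$ be the function field of a curve over a $p$-adic field, with the closed points of the curve as places. The substitute for the Brauer group is the unramified cohomology group $H^3_{\mathrm{nr}}(-,\QZ(2))$. Harari, Scheiderer and Szamuely \cite{HSS15} proved the analogues of both theorems for tori. Tian \cite{Tia21} described the defect for reductive groups whose simply connected cover satisfies weak approximation and contains a quasi-trivial maximal torus, such as quasi-split groups. His tool is the complex of tori $C=[T^{\mathrm{sc}}\to T]$, whose duality theory he completed in \cite{Tia19}. The same hypotheses are made in \cite{LLP25}, and the search for the correct analogue of the Brauer--Manin obstruction over $K$ is pursued in \cite{Tia26}.

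This article treats groups which need not be quasi-split. For these, neither of Sansuc's theorems carries over as it stands. The defect is still dual to a Tate--Shafarevich group, but the fundamental group has to be combined with the Tits class, and the resulting obstruction can be strictly stronger than the unramified one.

Let us describe the results. Write $K=k(X)$, with $X$ a smooth projective geometrically integral curve over a $p$-adic field $k$. Let $G$ be a connected reductive $K$-group with a \emph{special covering}, that is, a central isogeny
\begin{equation}\label{eq:cover}
1\to\mu\to \Gsc\times Q\to G\to 1
\end{equation}
with $\Gsc$ semisimple simply connected and $Q$ a quasi-trivial torus. Semisimple groups have special coverings, and all connected linear groups reduce to this case (Corollary~\ref{cor:general}). Write $\Gsc=\prod_i\Res_{K_i/K}G_i$, where $G_i$ is absolutely almost simple with centre $Z_i$. Let $n$ be the exponent of $\mu$, and put
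\[
\mu'=\Hom(\mu,\QZ(2)),\qquad \Pi=\textstyle\bigoplus_i\operatorname{Ind}_{K_i}^{K}\Z/n .
\]
The Tits classes of the $G_i$ define an element of $\bigoplus_iH^2(K_i,\mu')=\Ext^2(\Pi,\mu')$. We let $N'$ be the corresponding two-term complex of finite Galois modules, so that $H^0(N')=\mu'$ and $H^1(N')=\Pi$. Let $\Sha^2(N')$, resp.\ $\Sha^2_\omega(N')$, consist of the classes in $H^2(K,N')$ which vanish at all, resp.\ almost all, closed points $v\in X^{(1)}$.

\begin{thm*}
Suppose that no $G_i$ is trialitarian and that $p\nmid 2|Z_i|$ for all $i$. Then there is an exact sequence
\[
1\to\ol{G(K)}\to\prod_{v\in X^{(1)}}G(K_v)\to\Sha^2_\omega(N')^D\to\Sha^2(N')^D\to0 .
\]
\end{thm*}

The hypotheses serve only to guarantee the following property of the Rost invariant.
\begin{itemize}
\item[(RK)] For every $i$ and every finite extension $L/K_i$, a $G_i$-torsor over $L$ which comes from $Z_i$ and has Rost invariant zero is trivial.
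\end{itemize}
We prove the theorem for every group satisfying (RK), whatever $p$ is. For classical groups in good residue characteristic, (RK) is supplied by a theorem of Parimala and Suresh \cite{PS24}, and we prove it for types $E_6$ and $E_7$. We do not prove (RK) in general for trialitarian groups or for $p$ dividing $2|Z_i|$. Without (RK) we only show that the sequence is a complex.

The obstruction group has two layers, as one sees from the exact sequence
\begin{equation}\label{eq:layers}
H^0(K,\Pi)\to H^2(K,\mu')\to H^2(K,N')\to H^1(K,\Pi).
\end{equation}
\begin{itemize}
\item If $G$ is quasi-split, then $N'\simeq\mu'\oplus\Pi[-1]$ and the second summand contributes nothing to the defect. We recover the description in \cite{HSS15,Tia21}.
\item In general, the classes coming from $H^2(K,\mu')$ give reciprocity obstructions attached to elements of $H^3(G,\QZ(2))$ (Corollary~\ref{cor:etale}).
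\item The other classes map nontrivially to $\bigoplus_i\Sha^1(K_i,\Z/n)$. This group classifies completely split coverings, which correspond to loops in the dual graphs of the reductions of the curves involved \cite{Sai85}.
\end{itemize}
The last layer has no counterpart over number fields. Our second result shows that it cannot be dispensed with. It holds for every prime $p$, and applies in particular to $K=\Q_p(t)$.

\begin{thm*}
Over every $p$-adic function field $K$ there are a semisimple group $G$ and a point of $\prod_vG(K_v)$ which is orthogonal to $H^3_{\mathrm{nr}}(K(G)/K,\QZ(2))$, and also to $H^3(G,\QZ(2))$, but does not lie in the closure of $G(K)$.
\end{thm*}

For this group the sequence of \cite{Tia21}, formed with the complex $C$, is not exact either.

The proof of the first theorem has three ingredients: duality for finite complexes, the formula of Garibaldi and Merkurjev \cite{GM17} for the Rost invariant on the centre, and weak approximation for $\Gsc$. We obtain the last one from Bruhat--Tits theory and patching. The example in the second theorem combines a completely split covering with the Galois module $\Z/8$ of Wang's counterexample. This is the module behind Serre's semisimple groups without weak approximation over number fields.

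\section*{Notations and conventions}

\textbf{Function fields}. We keep $k$, $X$ and $K$ as above. For $v\in X^{(1)}$ we denote by $K_v$ the completion, by $\CO_v$ its ring of integers and by $\kappa(v)$ its residue field. The fields $K$ and $K_v$ have cohomological dimension $3$. There are isomorphisms $\inv_v:H^3(K_v,\QZ(2))\simeq\QZ$. The invariants of a class in $H^3(K,\QZ(2))$ are almost all zero and add up to zero; we call this the reciprocity law. The letter $S$ always denotes a finite subset of $X^{(1)}$.

\textbf{Galois modules}. For an abelian group $A$ we put $A^D=\Hom(A,\QZ)$. For a bounded complex $N$ of finite Galois modules we put $N'=\Hom(N,\QZ(2))$, and we write $H^i$ for hypercohomology. The group $\Sha^i_S(N)$ consists of the classes in $H^i(K,N)$ which vanish in $H^i(K_v,N)$ for all $v\notin S$. Thus $\Sha^i=\Sha^i_\emptyset$ and $\Sha^i_\omega=\bigcup_S\Sha^i_S$. We use the norm residue isomorphism \cite{MS82,Voe11} freely. It implies that $H^3(L,\mu_n^{\otimes2})\to H^3(L,\QZ(2))$ is injective for every field $L$ of characteristic zero.

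\textbf{Algebraic groups}. For a connected linear group $G$ over a field $L$, we denote by $RG(L)$ the normal subgroup of $R$-trivial elements. Over $K$, we denote by $A_S(G)$ the set of cosets of the closure of $G(K)$ in $\prod_{v\in S}G(K_v)$.

\textbf{The Rost invariant}. Let $H$ be an absolutely almost simple simply connected group over $L$, with centre $Z$. By \cite{GM17}, there is a class $t_H^\circ\in H^2(L,Z')$ with the following property. For every extension $E/L$ and every $z\in H^1(E,Z)$, the Rost invariant of the $H$-torsor induced by $z$ is
\begin{equation}\label{eq:rost}
z\cup t_H^\circ\in H^3(E,\QZ(2)).
\end{equation}
The class $t_H^\circ$ is the image of the Tits class of $H$ under a homomorphism $Z\to Z'$ determined by the root system. For inner type $E_6$ and for type $E_7$ it is, up to sign, the Brauer class of the Tits algebra \cite{GQ08}.

\section{Preliminaries on finite complexes}

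\subsection{Duality}

Let $N$ be a bounded complex of finite Galois modules over $K$. It extends to a complex $\CN$ of locally constant sheaves on a non-empty open subset $X_0\subset X$. For $v\in X^{(1)}$ and $U\subset X_0$ non-empty and open, there are perfect pairings of finite groups
\[
H^i(K_v,N)\times H^{3-i}(K_v,N')\to\QZ,\qquad H^i(U,\CN)\times H^{4-i}_c(U,\CN')\to\QZ .
\]
For a single module see \cite{HS16,HSS15}; the general case follows by d\'evissage, as in \cite[\S1]{Tia19}. The long exact sequence for compact support cohomology therefore gives an exact sequence
\begin{equation}\label{eq:AV}
H^2(U,\CN')\to\bigoplus_{v\notin U}H^2(K_v,N')\to H^1(U,\CN)^D,
\end{equation}
whose second arrow is the sum of the local pairings.

\begin{prop}\label{prop:duality}
The group $\Sha^2_S(N')$ is finite, and the local pairings induce an exact sequence
\[
H^1(K,N)\to\bigoplus_{v\in S}H^1(K_v,N)\to\Sha^2_S(N')^D\to\Sha^2(N')^D\to0 .
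\]
\end{prop}

\begin{proof}
Let $(\beta_v)\in\bigoplus_{v\in S}H^2(K_v,N')$, and put $\beta_v=0$ for $v\notin S$. For a non-empty open subset $U\subset X_0\setminus S$, let $B_U$ be the set of classes in $H^2(K,N')$ which come from $H^2(U,\CN')$ and restrict to $\beta_v$ at every $v\notin U$. This set is finite. By \eqref{eq:AV} it is non-empty if and only if $(\beta_v)$ is orthogonal to $H^1(U,\CN)$.

If $V\subset U$, then a class in $H^2(V,\CN')$ which vanishes over $K_v$ for all $v\in U\setminus V$ extends to $U$, by the localization sequence and excision. Hence $B_V\subset B_U$. It follows that $\bigcap_UB_U$ is exactly the set of elements of $\Sha^2_S(N')$ with local components $(\beta_v)$. This set is thus finite. It is non-empty if and only if every $B_U$ is, that is, if and only if $(\beta_v)$ is orthogonal to $H^1(K,N)$.

So $\Sha^2_S(N')$ is finite, and $\Sha^2_S(N')/\Sha^2(N')$ is the annihilator of $H^1(K,N)$ in $\bigoplus_{v\in S}H^2(K_v,N')$. We conclude by local duality.
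\end{proof}

\subsection{The complex attached to a reductive group}\label{sec:complex}

Let $G$ have a special covering \eqref{eq:cover}, and keep the notation of the introduction. The projection of $\mu$ to $\Res_{K_i/K}Z_i$ amounts to a homomorphism $\mu_{K_i}\to Z_i$. Let $\tau_i\in H^2(K_i,\mu')$ be the image of $t^\circ_{G_i}$ under its dual. By Shapiro's lemma, $\tau=(\tau_i)$ is an element of $\Ext^2(\Pi,\mu')$ in the category of Galois modules killed by $n$. Represent it by an exact sequence of finite modules
\[
0\to\mu'\to B^0\to B^1\to\Pi\to0 .
\]
From now on $N'$ is the complex $[B^0\to B^1]$ in degrees $0$ and $1$, and $N$ is its dual, in degrees $-1$ and $0$. The distinguished triangle $\Pi'[1]\to N\to\mu\to\Pi'[2]$ gives, for every extension $L/K$, an exact sequence
\begin{equation}\label{eq:N}
H^2(L,\Pi')\to H^1(L,N)\to H^1(L,\mu)\to H^3(L,\Pi')=\bigoplus_iH^3(L\otimes_KK_i,\mu_n^{\otimes2}).
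\end{equation}
Up to sign, the last arrow is $z\mapsto(z\cup\tau_i)_i$. We denote its kernel by $H^1(L,\mu)_\tau$.

\begin{cor}\label{cor:duality}\hfill
\begin{enumerate}
\item[\textup{(1)}] Let $\beta\in\Sha^2_\omega(N')$. For every $v$, the character of $H^1(K_v,N)$ defined by $\beta$ factors through $H^1(K_v,\mu)_\tau$. The image of $\beta$ in $H^1(K,\Pi)$ lies in $\Sha^1(\Pi)$.
\item[\textup{(2)}] There is an exact sequence
\[
H^1(K,\mu)_\tau\to\bigoplus_{v\in S}H^1(K_v,\mu)_\tau\to\Sha^2_S(N')^D\to\Sha^2(N')^D\to0 .
\]
\end{enumerate}
\end{cor}

\begin{proof}
The group $H^2(K_v,\Pi')$ is a direct sum of groups $H^2(K_{i,w},\mu_n^{\otimes2})$ with $w\mid v$, and these are generated by symbols. By weak approximation in the fields $K_i$, the map $H^2(K,\Pi')\to\bigoplus_{v\in S}H^2(K_v,\Pi')$ is surjective. By \eqref{eq:N}, the image of $H^1(K,N)$ therefore contains the kernel of the surjection
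\[
\bigoplus_{v\in S}H^1(K_v,N)\to\bigoplus_{v\in S}H^1(K_v,\mu)_\tau .
\]
Proposition~\ref{prop:duality} now gives (2). Applied with $S$ large enough, it also shows that $\beta$ is orthogonal to $H^2(K_v,\Pi')$ for every $v$. This proves (1), because $H^2(K_v,\Pi')$ is dual to $H^1(K_v,\Pi)$.
\end{proof}

\section{Results for simply connected groups}

\subsection{Local $R$-equivalence}

We recall a fact about a connected reductive group $M$ over a $p$-adic field $\kappa$ (\cite[Theorem 4.8]{BK04}; see also \cite{CT08}). Suppose that $0\to F_*\to P_*\to\pi_1(M)\to0$ is exact, with $P_*$ a permutation module and $F_*$ coflasque. Then $M(\kappa)/RM(\kappa)\simeq H^1(\kappa,F_*\otimes\gm)$. In particular $M(\kappa)=RM(\kappa)$ if $F_*=\Z$.

\begin{prop}\label{prop:local}
Let $F=\kappa((t))$ with $\kappa$ a $p$-adic field, and let $H$ be a semisimple simply connected $F$-group. Then $H(F)=RH(F)$.
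\end{prop}

\begin{proof}
Finite extensions of $F$ have the same form, so we may assume that $H$ is absolutely almost simple. Put $\CO=\kappa[[t]]$. Since $H$ is simply connected, $H(F)$ is generated by its parahoric subgroups \cite[5.2]{BT84}. Let $\CG$ be a parahoric group scheme, and let $M$ be the reductive quotient of its special fibre. We must show that $\CG(\CO)\subset RH(F)$.

(1) \emph{We have $M(\kappa)=RM(\kappa)$.} Over the maximal unramified extension $F^{\mathrm{nr}}$ the group $H$ is quasi-split. Choose a maximal $F^{\mathrm{nr}}$-split torus $T$ whose apartment contains the facet of $\CG$, and an alcove in this apartment whose closure contains the facet. Let $\Delta$ be the set of affine simple roots, and let $\Theta\subsetneq\Delta$ consist of those vanishing on the facet. Each $a\in\Delta$ has a coroot $a^\vee\in X_*(T)$. The group $M$ has cocharacter lattice $X_*(T)$ and simple coroots $a^\vee$, $a\in\Theta$ \cite[3.5]{Tit79}.

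Some vertex of the alcove has a simply connected reductive quotient. If $H$ splits over $F^{\mathrm{nr}}$, any hyperspecial vertex will do. For the ramified types ${}^2A_{2r-1}$, ${}^2A_{2r}$, ${}^2D_r$, ${}^3D_4$, ${}^2E_6$ there is a special vertex with quotient $\mathrm{Sp}_{2r}$, $\mathrm{Sp}_{2r}$, $\mathrm{Spin}_{2r-1}$, $G_2$, $F_4$ respectively \cite[\S4]{Tit79}. Hence the map $\Z[\Delta]\to X_*(T)$, $a\mapsto a^\vee$, is surjective. Its kernel is generated by one element with positive coefficients. We obtain an exact sequence
\[
0\to\Z\to\Z[\Delta\setminus\Theta]\to\pi_1(M)\to0 .
\]
It is equivariant for the Galois action on the affine Dynkin diagram. Indeed, after composition with a suitable element of the parahoric subgroup over $F^{\mathrm{nr}}$, any Galois automorphism preserves $T$ and the alcove, and this composition does not change its action on $\pi_1(M)$. The action on $\Z$ is trivial by positivity. So the fact recalled above applies.

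(2) \emph{There is a homomorphism $\iota:M_\CO\to\CG$ which splits the projection to $M$.} The $\kappa$-groups $\CG_j=\Res_{(\CO/t^j)/\kappa}\CG$ form a tower of extensions of $M$ by unipotent groups. Levi subgroups exist in characteristic zero, so there are compatible sections $s_j:M\to\CG_j$. Choose a closed embedding $\CG\subset\GL_{d,\CO}$, and view $s_1$ as a representation of $M$ over $\kappa$. Since $H^1(M,\mathfrak{gl}_d)=0$, successive approximation gives $u\in\GL_d(\CO)$ with $s_j\equiv us_1u^{-1}$ modulo $t^j$ for all $j$. The homomorphism $\iota=us_1u^{-1}$ factors through $\CG$ modulo every $t^j$, so it factors through $\CG$.

(3) By (1) and (2) we have $\iota(M(\kappa))\subset RH(F)$, and it remains to treat the kernel of $\CG(\CO)\to M(\kappa)$. This is an inverse limit of groups of $\kappa$-points of unipotent groups, so it is uniquely divisible. It is therefore enough to see that $H(F)/RH(F)$ has finite exponent. Let $e$ be the order of the automorphism group of the root system. A semisimple element lies in a maximal torus split by an extension of degree dividing $e$. Its $e$-th power is then a norm from a split torus, hence is $R$-trivial. Unipotent elements are $R$-trivial, and the Jordan decomposition completes the proof.
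\end{proof}

\subsection{Approximation of $R$-trivial elements}

The principle that $R$-equivalence over $K_v$ controls approximation is due to Roth and Starr \cite{RS09} over an algebraically closed ground field. Our factorization argument follows \cite{HHK09} and \cite[\S3]{GP23}. Weak approximation for $R$-trivial elements of simply connected groups is also treated in the recent preprint \cite{Ret26}, which we do not use.

\begin{prop}\label{prop:patch}
Let $H$ be a connected linear $K$-group, let $v\in S$ and let $g\in RH(K_v)$. The point of $\prod_{w\in S}H(K_w)$ with component $g$ at $v$ and $1$ elsewhere lies in the closure of $H(K)$.
\end{prop}

\begin{proof}
The closure is a subgroup, so we may assume that there is $\rho\in H(K_v(s))$ with $\rho(0)=1$ and $\rho(\infty)=g$. Embed $H$ as a closed subvariety of a matrix algebra $M_d$. A basic neighbourhood of our point consists of the elements $\gamma$ such that $(\gamma-g_0)/\pi$ is integral at all places of $S$, for some $g_0\in M_d(K)$ and $\pi\in K^\times$. We fix $g_0$ and $\pi$. We first construct such a $\gamma$ over the field $F=k((\eps))(X)$.

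Put $U=X\setminus\{v\}$, $F_U=\Frac(k[U][[\eps]])$, and $F_w=\Frac(\CO_w[[\eps]])$ for $w\in S$. By \cite[Proposition 3.3]{HHK15}, applied to the model $X\times_kk[[\eps]]$,
\begin{equation}\label{eq:inter}
F_U\cap F_v=F\quad\text{inside }K_v((\eps)).
\end{equation}
For $w\ne v$ we have $F_U\subset F_w$. A uniformizer of $\CO_w$ defines a discrete valuation $\nu_w$ of $F_w$ which extends $w$ and satisfies $\nu_w(\eps)=0$. Its restriction to $F$ is the valuation of the closed point $w\times_kk((\eps))$. Let $t$ be a uniformizer at $v$.

As $H$ is unirational, there is a rational map $\phi:\mathbb{A}^r_K\dashrightarrow H$ which is defined and \'etale at $0$, with $\phi(0)=1$. Let $a$ and $b$ be positive integers. Choose an effective divisor $D$ disjoint from $S$ such that $\mathcal{L}=\CO_X(D-a\sum_{w\in S}w)$ has $H^1(X,\mathcal L)=0$. With $W=H^0(U,\mathcal L)$, this means that
\[
K_v=W+t^a\CO_v .
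\]
The element $h=\rho(\eps/t^b)\in H(F_v)$ lies in $H(K_v[[\eps]])$ and is congruent to $1$ modulo $\eps$.

We claim that there are series $x=\sum_{j\ge1}x_j\eps^j$ and $y=\sum_{j\ge1}y_j\eps^j$, with $x_j\in W^r$ and $y_j\in(t^a\CO_v)^r$, such that
\[
\phi(x)=\phi(y)\,h\quad\text{in }H(K_v[[\eps]]).
\]
Suppose that this holds modulo $\eps^j$. The error modulo $\eps^{j+1}$ is an element of $\operatorname{Lie}(H)\otimes K_v$, which $d\phi_0$ identifies with $K_v^r$. Adding terms $x_j\eps^j$ and $y_j\eps^j$ changes the error by $x_j-y_j$, so it can be made zero. This proves the claim.

The elements of $W$ have a common denominator in $k[U]$, so $x\in F_U^r$ and $\phi(x)\in H(F_U)$. Likewise $\phi(y)h\in H(F_v)$. By \eqref{eq:inter}, $\gamma=\phi(x)$ lies in $H(F)$. We have $\nu_w(x)\ge a$ for $w\in S\setminus\{v\}$, while $\nu_v(y)\ge a$ and $\nu_v(\eps/t^b)=-b$. The fixed rational maps $\phi$ and $\rho$ are regular at $0$ and at $\infty$ respectively. Hence, if $a$ and $b$ were chosen large enough, $\gamma$ is as close as we wish to $1$ at $w\neq v$ and to $g$ at $v$. In particular $(\gamma-g_0)/\pi$ is regular along $S\times_kk((\eps))$.

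These data descend to a finitely generated $k$-algebra $B\subset k((\eps))$. We get a matrix of functions $(\gamma-g_0)/\pi$, regular on a neighbourhood of $S\times\Spec B$ in $X\times\Spec B$, such that $\gamma$ satisfies the equations of $H$. The field $k$ is large, hence existentially closed in $k((\eps))$ \cite[Proposition 1.1]{Pop96}. So $\Spec B$ has a $k$-point, and specializing there gives the required element of $H(K)$.
\end{proof}

Together, the two propositions give the following.

\begin{cor}\label{cor:sc}
If $H$ is a semisimple simply connected $K$-group, then $A_S(H)=1$ for all $S$.\qed
\end{cor}

\subsection{The Rost kernel on the centre}

\begin{prop}\label{prop:RK}
Let $L$ be a $p$-adic function field, and let $H$ be an absolutely almost simple simply connected $L$-group with centre $Z$. Suppose that $H$ is not trialitarian and that $p\nmid2|Z|$. Then every $z\in H^1(L,Z)$ with $z\cup t_H^\circ=0$ has trivial image in $H^1(L,H)$.
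\end{prop}

\begin{proof}
For types $G_2$, $F_4$ and $E_8$ the centre is trivial. For classical types, the main theorem of \cite{PS24}, which completes \cite{Pre13,Hu14,PPS18}, states that under our hypotheses the Rost invariant has trivial kernel on all of $H^1(L,H)$.

Let $H$ be of type $E_6$ or $E_7$, and put $\ell=|Z|$. For an algebraic extension $E/L$, let $I(E)\subset H^1(E,Z)$ be the subgroup generated by corestrictions from the finite extensions of $E$ which split $H$. Over such an extension, every class in $H^1(-,Z)$ is the coboundary of a point of a split torus of $H^{\mathrm{ad}}$. Gille's norm principle \cite[Th\'eor\`eme II.3.2]{Gil97} says that corestriction preserves the coboundaries of $R$-trivial elements. Hence $I(L)$ has trivial image in $H^1(L,H)$, and it suffices to show that $z\in I(L)$.

The groups $I(E)$ are stable under corestriction and $\ell z=0$. We may therefore replace $L$ by the fixed field of a Sylow pro-$\ell$ subgroup of its Galois group. Then $H$ is of inner type, $Z=\mu_\ell$, and $z$ is represented by some $\lambda\in L^\times$ with $(\lambda)\cup[A]=0$, where $A$ is the Tits algebra. The exponent of $A$ is prime to $p$, so $\lambda$ is a reduced norm of $A$ by \cite[Theorem 1.1]{PPS18}, applied at a finite level. Thus $\lambda$ is a product of norms from finite extensions which split $A$. It remains to prove that $I(L)=L^\times/\ell$ when $A$ is split.

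In that case $H$ is the twist of the split simply connected group $H_0$ by a class $\xi\in H^1(L,H_0)$. The Rost invariant of $H_0$ has trivial kernel over every field \cite{Gar01}. So $H$ is split by any extension which kills the Rost invariant $\alpha$ of $\xi$, and we must show that the norms from such extensions generate $L^\times/\ell$.

The order of $\alpha$ is a power of $\ell$. By transitivity of norms and induction, first on this order and then on a number of symbols, we may assume that $\alpha$ is a symbol in $H^3(L,\mu_\ell^{\otimes3})$. By \cite[Theorem 2.1]{MS10}, the norms from finite extensions splitting $\alpha$ then generate the kernel of multiplication by $\alpha$ from $L^\times/\ell$ to $H^4(L,\mu_\ell^{\otimes4})$. The latter group is zero, so we are done.
\end{proof}

\begin{rmk}\label{rmk:RK}
The conclusion also holds for every $p$ in two further cases. If $H$ is quasi-split, then $Z$ lies in a quasi-trivial torus. If $H=\SL_1(A)$ with $A$ of squarefree index, it is a theorem of Merkurjev and Suslin \cite[Theorem 12.2]{MS82}.
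\end{rmk}

\section{The defect of weak approximation}

In view of Proposition~\ref{prop:RK}, the next statement contains the first theorem of the introduction.

\begin{thm}\label{thm:main}
Let $G$ be a connected reductive $K$-group with a special covering, and let $N'$ be the complex of \S\textup{\ref{sec:complex}}. Then each $A_S(G)$ is a finite abelian group, and there is a complex
\[
1\to\ol{G(K)}\to\prod_{v\in X^{(1)}}G(K_v)\xrightarrow{\ \theta\ }\Sha^2_\omega(N')^D\to\Sha^2(N')^D\to0 .
\]
If \textup{(RK)} holds, this complex is exact and $A_S(G)\simeq\big(\Sha^2_S(N')/\Sha^2(N')\big)^D$ for all $S$.
\end{thm}

\begin{proof}
For an extension $L/K$, let $\delta:G(L)\to H^1(L,\mu)$ be the coboundary homomorphism of \eqref{eq:cover}.

\medskip\noindent\textbf{Step 1: reduction to the image of $\delta$.}
The kernel of $\delta$ on $\prod_{v\in S}G(K_v)$ is the image of $\prod_{v\in S}(\Gsc\times Q)(K_v)$. It is open because the covering is \'etale. It lies in the closure of $G(K)$, by Corollary~\ref{cor:sc} and the rationality of $Q$. Hence this closure is $\delta^{-1}(\delta G(K))$, and
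\begin{equation}\label{eq:AS}
A_S(G)\simeq\operatorname{Coker}\Big(\delta G(K)\to\bigoplus_{v\in S}\delta G(K_v)\Big).
\end{equation}
This is a finite abelian group.

\medskip\noindent\textbf{Step 2: computation of the image of $\delta$.}
Since $H^1(L,Q)=0$, the group $\delta G(L)$ is the kernel of
\[
H^1(L,\mu)\to H^1(L,\Gsc)=\prod_iH^1(L\otimes_KK_i,G_i).
\]
By \eqref{eq:rost}, the components of the image of $z$ have Rost invariants $z\cup\tau_i$. So $\delta G(L)\subset H^1(L,\mu)_\tau$ for every $L$.

Suppose that (RK) holds. Then the inclusion is an equality when $L/K$ is finite. It is also an equality for $L=K_v$. Indeed, $K_v$ has the same Galois group as the henselization of $K$ at $v$, so every element of $H^1(K_v,\mu)_\tau$ comes from $H^1(L,\mu)_\tau$ for a finite extension $L/K$ contained in $K_v$.

\medskip\noindent\textbf{Step 3: the sequence.}
By Step 2 and Corollary~\ref{cor:duality}(1), we can define
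\[
\theta\big((g_v)\big)(\beta)=\sum_v\langle\delta g_v,\beta_v\rangle\qquad\text{for }\beta\in\Sha^2_\omega(N').
\]
Step 1 and Corollary~\ref{cor:duality}(2) show that we get a complex.

Suppose that (RK) holds. Then \eqref{eq:AS}, Step 2 and Corollary~\ref{cor:duality}(2) give the formula for $A_S(G)$. A family lies in $\ol{G(K)}$ if and only if it has trivial image in every $A_S(G)$, so $\ker\theta=\ol{G(K)}$. Finally, $\Sha^2_\omega(N')/\Sha^2(N')$ is a subgroup of $\bigoplus_vH^2(K_v,N')$. Each of its characters extends to this direct sum, and so is given by a family $(x_v)\in\prod_vH^1(K_v,N)$. By Step 2 the image of $x_v$ in $H^1(K_v,\mu)_\tau$ is of the form $\delta g_v$, and the character is then $\theta((g_v))$.
\end{proof}

\begin{cor}\label{cor:general}
Let $G$ be a connected linear $K$-group whose reductive quotient $G^{\mathrm{red}}$ satisfies \textup{(RK)}. There are an integer $m\ge1$ and a quasi-trivial torus $Q_0$ such that $(G^{\mathrm{red}})^m\times Q_0$ has a special covering. Let $N'$ and $\theta$ be attached to this group. Then $A_S(G)^m\simeq(\Sha^2_S(N')/\Sha^2(N'))^D$. A point of $\prod_vG(K_v)$ lies in $\ol{G(K)}$ if and only if its image in the first factor $G^{\mathrm{red}}$ is killed by $\theta$.
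\end{cor}

\begin{proof}
The existence of $m$ and $Q_0$ is \cite[Lemme 1.10]{San81}. The variety $G$ is the product of $G^{\mathrm{red}}$ and an affine space, $Q_0$ is rational, and closures commute with products.
\end{proof}

\begin{cor}\label{cor:etale}
In the situation of Theorem~\textup{\ref{thm:main}}, suppose that \textup{(RK)} holds and that $\Sha^1(K_i,\Z/n)=0$ for all $i$. Then $\ol{G(K)}$ is cut out by the equations $\sum_v\inv_v\alpha(g_v)=0$, where $\alpha$ runs over the classes in $H^3(G,\QZ(2))$ which vanish on $G(K_v)$ for almost all $v$.
\end{cor}

\begin{proof}
These equations hold on $\ol{G(K)}$, by the reciprocity law and because evaluation is locally constant. Conversely, let $\beta\in\Sha^2_\omega(N')$. By Corollary~\ref{cor:duality}(1) and \eqref{eq:layers}, it comes from some $\beta_0\in H^2(K,\mu')$. Let $\alpha$ be the cup product of $\beta_0$ with the class of the covering \eqref{eq:cover} in $H^1(G,\mu)$. Up to a fixed sign, $\inv_v\alpha(g_v)=\langle\delta g_v,\beta_v\rangle$ for all $v$.
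\end{proof}

\section{Insufficiency of the unramified obstruction}

Let $\CH^3$ be the Zariski sheaf associated with $H^3(-,\QZ(2))$. For a smooth integral $K$-variety $V$, the group $H^0(V,\CH^3)$ contains $H^3_{\mathrm{nr}}(K(V)/K,\QZ(2))$ and receives a map from $H^3(V,\QZ(2))$. Both are compatible with evaluation at points. The following result therefore implies the second theorem of the introduction.

\begin{thm}\label{thm:counter}
There are a semisimple $K$-group $G$ and a point $(g_v)\in\prod_vG(K_v)$ outside $\ol{G(K)}$ with the following property. For every $\alpha\in H^0(G,\CH^3)$, almost all $\alpha(g_v)$ vanish and $\sum_v\inv_v\alpha(g_v)=0$.
\end{thm}

We need two lemmas. Throughout, we identify $\mu_2$ with $\Z/2$.

\begin{lem}\label{lem:curve}
There are a finite extension $L=k'(Y)$ of $K$, with $Y$ a smooth projective geometrically integral curve over a $p$-adic field $k'$, and classes $c,h\in H^1(Y,\Z/2)$ such that
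\begin{enumerate}
\item[\textup{(1)}] $c$ vanishes at every closed point of $Y$;
\item[\textup{(2)}] $h\cup c\in H^2(Y,\Z/2)$ is the class of a divisor $D$ of odd degree.
\end{enumerate}
\end{lem}

\begin{proof}
Let $E=\gm/q^{\Z}$ be a Tate curve over $k$. Let $Y$ be the normalization of an integral curve in $X\times E$ which dominates both factors, and let $k'$ be its field of constants. After enlarging $k'$, we may assume that $Y(k')\ne\emptyset$ and that the Galois action on $H^1(\ol Y,\Z/2)$ is trivial. Choose $j$ with $2^j$ larger than the degree of $Y\to E_{k'}$.

The isogeny $\gm/q^{2^j\Z}\to E$ is a geometrically connected $\Z/2^j$-torsor, and it is surjective on points over every finite extension of $k$. The pull-back $c_0\in H^1(Y,\Z/2^j)$ of its class thus vanishes at all closed points. It is nonzero, by restriction and corestriction along $\ol Y\to\ol E$. Let $c\in H^1(Y,\Z/2)$ be the multiple of $c_0$ of order $2$. Since $c$ vanishes at a rational point, it remains nonzero over $\ol Y$.

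The map $H^1(Y,\Z/2)\to H^1(\ol Y,\Z/2)$ is surjective. By Poincar\'e duality there is $h$ such that $h\cup c$ is nonzero in $H^2(\ol Y,\Z/2)$. The image of $h\cup c$ in $\Br(Y)$ vanishes at all closed points, so it is zero by Lichtenbaum's duality \cite{Lic69}. Hence $h\cup c$ is the class of a divisor, whose degree must be odd.
\end{proof}

\begin{lem}\label{lem:torsor}
Let $A$ be a quaternion algebra over a finite extension $L/K$, and let $W$ be a torsor under $\Res_{L/K}\SL_1(A)$. Then $H^3(K,\QZ(2))\to H^0(W,\CH^3)$ is surjective.
\end{lem}

\begin{proof}
Put $\Lambda=\QZ(2)$ and $d=[L:K]$. The variety $\ol W\simeq\SL_2^d$ is an affine bundle over an open subset of an affine space. So $\mathrm{CH}^2(\ol W)=0$ and $\mathrm{CH}^2(W)$ is torsion. The Bloch--Ogus exact sequence
\[
H^3(W,\Lambda)\to H^0(W,\CH^3)\to\mathrm{CH}^2(W)\otimes\QZ
\]
shows that its first arrow is onto. Moreover $H^1(\ol W,\Lambda)=H^2(\ol W,\Lambda)=0$, and $H^3(\ol W,\Lambda)=(\QZ)^d$, where the Galois group $\Gamma$ of $K$ permutes the factors. Hence
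\[
H^3(K,\Lambda)\to H^3(W,\Lambda)\to H^3(\ol W,\Lambda)^\Gamma=\QZ
\]
is exact. It suffices to lift each element of the last group to a generically trivial class on $W$.

Let $K'/K$ be a finite extension with $W_{K'}\simeq\SL_2^d$. The complement of a Borel subgroup $B\simeq\gm\times\mathbb A^1$ of $\SL_2$ is $\gm\times\mathbb A^2$. So every geometric class of degree $3$ on $\SL_2$ is the Gysin image of a Kummer class on $B$, and these classes are defined over $K'$. Thus every element of $H^3(\ol W,\Lambda)$ lifts to a generically trivial class on $W_{K'}$. Taking corestrictions, we can lift $[K':K]$ times any invariant class in the required way. As $\QZ$ is divisible, this is enough.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:counter}}]
Let $L=k'(Y)$, $c$, $h$ and $D$ be as in Lemma~\ref{lem:curve}. We also write $h$ for a function in $L^\times$ representing the class $h$. It has even valuation at every $w\in Y^{(1)}$.

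\medskip\noindent\textbf{Step 1: a Brauer invariant.}
The field $k'$ has a biquadratic extension $k_1$. Identify its Galois group with $(\Z/8)^\times$. This makes $\Z/8$ a Galois module $\wh\mu$ over $k'$; let $\mu$ be its Cartier dual. The inclusion $\Z/2\simeq4\Z/8\subset\wh\mu$ is dual to a homomorphism $\chi:\mu\to\mu_2$. Let $b\in H^1(k',\Z/2)$ be the character of $(\Z/8)^\times$ with kernel $\{\pm1\}$, and let $\beta$ be its image in $H^1(k',\wh\mu)$.

The class $\beta$ is given by the cocycle taking the values $4,4,0$ at $3,5,7$. On the subgroups generated by $3$, $5$, $7$, this cocycle is the coboundary of $2$, $1$, $0$ respectively. So $\beta$ vanishes on every procyclic subgroup of the Galois group of $k'$. On the other hand $\beta\neq0$, because the equations $4x=4$ and $6x=0$ have no common solution in $\Z/8$.

For an extension $E/k'$ and $z\in H^1(E,\mu)$, put
\[
\gamma(z)=z\cup\beta=\chi_*z\cup b\in\Br(E).
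\]
By local Tate duality there is $z_0\in H^1(k',\mu)$ with $\gamma(z_0)\neq0$.

For every $z\in H^1(L,\mu)$, the class $\gamma(z)$ lies in $\Br(Y)$. Indeed, the residue of $z$ at $w$ is a homomorphism $\wh\mu\to\QZ$ defined over $\kappa(w)$. Up to sign, the residue of $\gamma(z)$ is the image of $\beta$ under this homomorphism. It is a character which vanishes on all procyclic subgroups, so it is zero.

\medskip\noindent\textbf{Step 2: the group and the point.}
Let $A$ be the quaternion algebra $(b,h)$ over $L$. Using $\chi$ and the embedding $\mu\subset\Res_{k_1/k'}\mu_8$, view $\mu$ as a central subgroup of
\[
\wt H=\SL_1(A)\times\Res_{k_1L/L}\SL_8 .
\]
Put $H=\wt H/\mu$ and $G=\Res_{L/K}H$, and let $\delta$ be the coboundary map of $\wt H\to H$.

Twisting $\wt H\to H$ by $z_0$ gives a torsor under $\wt H$, together with a morphism to $H$ whose image on points is $\delta^{-1}(z_0)$. This torsor is the product of a trivial torsor under the second factor and the $\SL_1(A)$-torsor
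\[
V:\ \Nrd_A(x)=\lambda_0,
\]
where $\lambda_0\in k'^\times$ represents $\chi_*z_0$. We obtain a morphism $f:V\to H$ with $\delta f(x)=z_0$ for every point $x$ of $V$ with values in a field.

Since $w(h)$ is even, $A\otimes L_w$ comes from a quaternion algebra over the $p$-adic field $\kappa(w)$, and the reduced norm of the latter is surjective. So we may choose $x_w\in V(L_w)$ for every $w\in Y^{(1)}$. The family $(f(x_w))$ is a point $(g_v)$ of $\prod_vG(K_v)=\prod_wH(L_w)$.

\medskip\noindent\textbf{Step 3: orthogonality.}
The point $(g_v)$ is the image of a point of $\prod_vW(K_v)$ under the morphism $W=\Res_{L/K}V\to G$. By Lemma~\ref{lem:torsor}, the pull-back to $W$ of any $\alpha\in H^0(G,\CH^3)$ comes from $H^3(K,\QZ(2))$. The reciprocity law gives the assertion about $\alpha$.

\medskip\noindent\textbf{Step 4: the point cannot be approximated.}
Write $D=\sum n_ww$. Suppose that $g\in H(L)$ is so close to $f(x_w)$ that $z=\delta g$ equals $z_0$ over $L_w$, for all $w$ in the support of $D$. Lift $\gamma(z)\in\Br(Y)$ to a class $\eta\in H^2(Y,\Z/2)$. We compute $\eta\cup h\cup c\in H^4(Y,\Z/2)\simeq\frac12\Z/\Z$ in two ways.

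By Lemma~\ref{lem:curve}(2), it is the sum of the invariants of the values of $\gamma(z)$ along $D$. These values are those of $\gamma(z_0)$, so
\[
\eta\cup h\cup c=\sum_wn_w\,[\kappa(w):k']\,\inv_{k'}\gamma(z_0)=\tfrac12\deg D=\tfrac12 .
\]

On the other hand, $z$ has trivial image in $H^1(L,\SL_1(A))$, so $\chi_*z$ is represented by a reduced norm of $A$. The restriction of $\eta\cup h$ to the generic point is $\chi_*z\cup[A]$, which is therefore zero. Hence $\eta\cup h$ is a finite sum of Gysin images $i_{w*}(u_w)$ with $u_w\in H^1(\kappa(w),\Z/2)$. By the projection formula and Lemma~\ref{lem:curve}(1),
\[
\eta\cup h\cup c=\sum_wi_{w*}(u_w\cup i_w^*c)=0 .
\]
This contradiction shows that $(g_v)\notin\ol{G(K)}$.
\end{proof}

\begin{rmk}
By Remark~\ref{rmk:RK}, the group $G$ just constructed satisfies (RK) for every $p$. So Theorem~\ref{thm:main} detects the point $(g_v)$, and the hypothesis on $\Sha^1$ in Corollary~\ref{cor:etale} cannot be dropped. The classes $\delta g_v$ all come from the global class $z_0$. Hence $(g_v)$ is also orthogonal to the group $\Sha^1_\omega(C')$ of \cite{Tia19,Tia21}, where $C'$ is the complex of tori dual to $C$.
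\end{rmk}

\begin{rmk}
The Rost invariant must also enter any version over $K$ of the Kottwitz--Borovoi sequence proposed at the end of \cite{Tia19}. For the split group $G$ of type $G_2$, that sequence would imply that every family in $\prod_vH^1(K_v,G)$ which is trivial at almost all places is global. But by the reciprocity law, no octonion algebra over $K$ is nonsplit at exactly one place.
\end{rmk}

\end{document}
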